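\documentclass[a4paper,12pt]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\re}{Re}
\newcommand{\SA}{\mathscr A}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CV}{\mathcal V}
\newcommand{\CW}{\mathcal W}
\newcommand{\derH}{\mathsf H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Lieb--Schultz--Mattis theorem\\
for anomalous symmetries of spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

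\begin{document}
\maketitle

\begin{abstract}
Kapustin and Sopenko proved that a locality-preserving symmetry of a spin chain
with a nonzero anomaly index cannot leave a gapped ground state invariant.
Their proof rests on Matsui's theorem on the split property, and through it on
Hastings' area law. We give a short proof which uses neither and starts from
the inequality defining the gap. A finite-dimensional maximization problem and
H\"older's inequality bound from below the largest eigenvalue of the density
matrix of any interval. A swap of two copies of the chain turns this bound into
a trivialization of the anomaly cocycle. The same argument covers Lie group
symmetries.
\end{abstract}

\section{Introduction}

Symmetry alone can prevent a spin chain from having a symmetric ground state
with an energy gap. The first results of this kind, due to Lieb, Schultz, and
Mattis \cite{LSM} and to Affleck and Lieb \cite{AL}, concern chains of
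half-integer spins. They were extended to discrete on-site symmetries combined
with translations by Ogata, Tachikawa, and Tasaki \cite{OT,OTT}. Building on a
construction of Else and Nayak \cite{EN}, Kapustin and Sopenko \cite{KS}
attached an anomaly index in $H^3(G,U(1))$ to every locality-preserving action
of a group $G$. Their main theorem says that this index is zero whenever there
is a $G$-invariant gapped ground state.

The difficult point is to show that the symmetry, after it is cut off to a
half-chain, still acts by unitary operators on the Hilbert space of the ground
state. In \cite{KS} this is deduced from the split property. That property was
derived by Matsui \cite{Matsui}, by von Neumann algebra methods, from the
entanglement area law of Hastings \cite{Hastings}, whose proof combines
Lieb--Robinson bounds, an approximate factorization of the ground state
projector, and an iteration of entropy inequalities. The area law can also be
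obtained from approximate ground state projectors of small Schmidt rank
\cite{AKLV} or from exponential clustering \cite{BH}. The later proof of Liu,
Yi, Zhou, and Zou \cite{LYZZ}, which allows long-range interactions, again
passes through an area law and the split property.

In this paper we replace this chain of results by two short arguments. The
first bounds the largest eigenvalue $\lambda$ of the density matrix of an
interval. We act on the ground state with a product $L$ of $m$ operators on
nested intervals, chosen to make the resulting vector as long as possible. Each
of the $m$ cuts then costs energy $O(m^{-2})$. As with the twist of \cite{LSM},
the total cost is $O(1/m)$, so for a fixed large $m$ the gap forces the new
vector to have a large overlap with the old one. Its length is at least of
order $\sqrt\lambda$, while by H\"older's inequality the overlap is at most
$\lambda$. Hence $\lambda$ cannot be small. The second argument observes that,
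for this reason, the operators swapping two copies of a long interval have a
nonzero weak limit. The limit separates the two halves of any symmetry.

Apart from linear algebra, the proof needs Schur's lemma, weak compactness of
the unit ball of operators, and the textbook fact that gapped ground states are
pure. It involves no propagation estimates, no entropy inequalities, and no
theory of factors.

Several of the ideas come from earlier work. The optimization of a product of
operators on nested regions, the quadratic bound on the energy of a cut, and
the use of a Schmidt vector as a trial are taken from Section~3 of OpenAI's
preprint on the two-dimensional area law \cite{OpenAI}. There they are combined
with a concentration estimate to bound a conditional entropy in a finite
system. What we add is that on a chain, with Schatten exponent equal to the
number of factors, H\"older's inequality closes the argument at once, and does
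so directly in infinite volume. We prove everything that we use from this
method. The swap argument is modeled on the classical relation between flip
automorphisms and type I factors \cite{Sakai,DL}. The final computation with
the cocycle is that of \cite{KS}.

Section~\ref{sec:prelim} fixes notation and recalls the anomaly index.
Section~\ref{sec:bound} proves the bound on $\lambda$, and
Section~\ref{sec:main} proves the theorem. Appendix~\ref{app:Lie} treats the
version for Lie groups and differentiable cohomology.

\section{Preliminaries}\label{sec:prelim}

\subsection{Spin chains and their states}

Each site of $\ZZ$ carries a Hilbert space $V$ of finite dimension $q$. For a
finite set $X\subset\ZZ$ we write $\SA_X$ for the algebra of operators on
$V^{\otimes X}$. The union of these algebras is the algebra $\SA^l$ of local
observables. Its norm completion is $\SA=\SA_{<0}\otimes\SA_{\geq0}$. An
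automorphism of one of the two half-chain algebras is always extended by the
identity on the other.

For a state $\psi$ of $\SA$, let $\rho_X$ be its density matrix on
$V^{\otimes X}$ and let $\lambda_X=\|\rho_X\|$ be the largest eigenvalue. Let
$(\CH,\pi,\Omega)$ be the GNS triple of $\psi$. An automorphism $\gamma$ is
\emph{implemented} if $\pi(\gamma(A))=S\pi(A)S^*$ for some unitary $S$ and all
$A\in\SA$. The implemented automorphisms form a group. It contains the inner
automorphisms $\Ad_u$, and also every $\gamma$ which preserves $\psi$, for
which one can take $S\pi(A)\Omega=\pi(\gamma(A))\Omega$.

We use Schur's lemma in the following form. If $\pi$ is irreducible and a
bounded operator $T\neq0$ satisfies $T\pi(A)=\pi(\gamma(A))T$ for all $A$, then
$T^*T$ and $TT^*$ are scalars, so $T$ is a multiple of a unitary implementing
$\gamma$. This unitary is unique up to a phase.

\subsection{Gapped ground states}

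A finite-range Hamiltonian is a derivation
\[
\derH(A)=\sum_{i\in\ZZ}[h_i,A],\qquad
h_i=h_i^*\in\SA_{[i,i+r]},\qquad \|h_i\|\leq J,
\]
defined for $A\in\SA^l$. Here $r\geq1$ and $J$ do not depend on $i$. As in
\cite{KS}, a state $\psi$ is a \emph{gapped ground state} of $\derH$ if for
some $\Delta>0$
\begin{equation}\label{eq:gap}
\psi(A^*\derH(A))\geq\Delta\left(\psi(A^*A)-|\psi(A)|^2\right),
\qquad A\in\SA^l .
\end{equation}
Other ground states of $\derH$ may exist.

Such a state is pure, for the following standard reason. The closure of
$\pi(A)\Omega\mapsto\pi(\derH(A))\Omega$ is a self-adjoint operator
$\hat H\geq0$ with $e^{it\hat H}\in\pi(\SA)''$
\cite[Theorem 6.2.4 and Proposition 5.3.19]{BR}. By \eqref{eq:gap} its kernel
is spanned by $\Omega$. An operator commuting with $\pi(\SA)$ therefore maps
the cyclic vector $\Omega$ to a multiple of itself, and so is a scalar.

\subsection{The anomaly index}\label{sec:index}

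An automorphism is \emph{locality-preserving} if, for some function
$f(\ell)\to0$, it maps every observable $A$ on an interval to within
$f(\ell)\|A\|$ of an observable on the $\ell$-neighborhood of that interval.
Let $\alpha$ be a homomorphism from a group $G$ to the group of such
automorphisms.

\begin{definition}\label{def:restriction}
A \emph{half-chain restriction} of $\alpha$ consists of automorphisms
$\beta(g)$ and unitaries $\CV(g_1,g_2)\in\SA$ with two properties. First, for
each $g$ there are unitaries $u,w\in\SA$ and automorphisms $\gamma_-$ of
$\SA_{<0}$ and $\gamma_+$ of $\SA_{\geq0}$ such that
\begin{equation}\label{eq:cut}
\alpha(g)=\Ad_w\gamma_-\gamma_+,\qquad \beta(g)=\Ad_u\gamma_+ .
\end{equation}
Second, $\beta(g_1)\beta(g_2)=\Ad_{\CV(g_1,g_2)}\beta(g_1g_2)$. The
\emph{anomaly cocycle} of the restriction is the $U(1)$-valued function
\begin{equation}\label{eq:omega}
\omega(g_1,g_2,g_3)=\CV(g_1,g_2)\,\CV(g_1g_2,g_3)\,\CV(g_1,g_2g_3)^{-1}\,
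\beta(g_1)\bigl(\CV(g_2,g_3)\bigr)^{-1}.
\end{equation}
\end{definition}

If all $\alpha(g)$ have zero GNVW index \cite{GNVW,RWW}, the anomaly index of
$\alpha$ is defined in \cite[Section 3.2]{KS} as the class of such a cocycle in
$H^3(G,U(1))$. In general it is defined in the same way for the action
$\alpha\otimes\tau^{-1}$ on two copies of the chain, where the $\tau(g)$ are
generalized translations canceling the GNVW index. This means that a
factorization $V=V_1\otimes\dots\otimes V_k$ is fixed, and $\tau(g)$ shifts the
chain made of each factor by some number of sites.

That restrictions exist and all give the same class is what makes the index
well defined. Our argument uses nothing about how they are constructed: we show
that the cocycle of \emph{any} half-chain restriction is a coboundary.

\section{The largest Schmidt weight of a gapped state}\label{sec:bound}

We begin with the energy cost of a single cut.

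\begin{lemma}\label{lma:cut}
Let $\rho$ be the density matrix of a state $\phi$ on a finite set $Y$, and let
$K=(\rho+\eps)^{1/m}$ with $\eps>0$ and $m\geq2$. If $h$ is a self-adjoint
local observable whose support has at most $r$ sites in $Y$, then
\[
\left|\phi(h)-\re\phi(KhK^{-1})\right|\leq 4q^{2r}\|h\|/m^2 .
\]
\end{lemma}

\begin{proof}
Purify $\phi$ on the union of $Y$ and the support of $h$. Write the
purification in Schmidt form $\sum_a\sqrt{p_a}\,e_a\otimes f_a$, where
$\rho e_a=p_ae_a$ and $p_a>0$. The matrix
$h_{ab}=\langle e_a\otimes f_a,h\,e_b\otimes f_b\rangle$ is Hermitian, so
\[
\re\phi(KhK^{-1})-\phi(h)=\sum_{a,b}\sqrt{p_ap_b}\,(\cosh s_{ab}-1)\,h_{ab},
\qquad s_{ab}=\frac1m\log\frac{p_a+\eps}{p_b+\eps}.
\]
Put $t=\frac12\log(p_a/p_b)$. Then $|s_{ab}|\leq2|t|/m$, and the power series
of $\cosh$ gives $\cosh s_{ab}-1\leq(4/m^2)\cosh t$. Since
$\sqrt{p_ap_b}\cosh t=(p_a+p_b)/2$, the sum is bounded in absolute value by
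$(4/m^2)\sum_ap_a\sum_b|h_{ab}|$.

Expand $h$ in matrix units on the part of its support inside $Y$. This gives at
most $q^{2r}$ terms $E\otimes B$ with $\|E\|=1$ and $\|B\|\leq\|h\|$. For each
of them $\sum_b|\langle e_a,Ee_b\rangle\langle f_a,Bf_b\rangle|\leq\|h\|$ by
the Cauchy--Schwarz inequality. Hence $\sum_b|h_{ab}|\leq q^{2r}\|h\|$.
\end{proof}

Fix an integer $m\geq2$ and finite intervals
$X_0\subset X_1\subset\dots\subset X_m=X$, each obtained from the previous one
by adding $r$ sites at both ends. We let all the algebras $\SA_{X_j}$ act on
$V^{\otimes X}$, whose dimension we call $N$. In the rest of this section the
trace, the determinant, and the Schatten norms $\|A\|_p=(\Tr|A|^p)^{1/p}$ refer
to this space. Consider the compact set
\[
\CK=\left\{L_m\cdots L_2L_1:\ L_j\in\SA_{X_j},\ \|L_j\|_m=1\right\}.
\]
Its invertible elements are dense in it. There are $m$ factors, so H\"older's
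inequality gives
\begin{equation}\label{eq:holder}
\|L\|_1\leq1,\qquad L\in\CK .
\end{equation}

We would like to maximize $\psi(L^*L)$ over $\CK$. The determinant in the next
lemma serves only to keep the maximizer invertible.

\begin{lemma}\label{lma:max}
For any state $\psi$ and any $\eps>0$, the function
$\psi(L^*L)\,|\det L|^{2\eps}$ on $\CK$ has a maximizer $L$ such that
\[
\re\psi(L^*\derH(L))\leq\frac{8rq^{2r}J}{m}\,\psi(L^*L).
\]
\end{lemma}

\begin{proof}
The maximum is positive, so the factors of a maximizer are invertible. We can
take them to be positive: absorb the unitary part of the polar decomposition of
$L_1$ into $L_2$, then that of the new $L_2$ into $L_3$, and so on, and discard
the last unitary. This does not change $L^*L$ or the norms of the factors. Put
\[
\phi(A)=\frac{\psi(L^*AL)}{\psi(L^*L)},\qquad
M_j=L_m\cdots L_{j+1},\qquad M_m=1 .
\]

\emph{Stationarity.} We show by descending induction on $j$ that
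\begin{equation}\label{eq:stat}
\phi(B)=(1+\eps N)\Tr(L_j^mB)-\eps\Tr B,\qquad B\in\SA_{X_j}.
\end{equation}
Note that \eqref{eq:stat} makes $\phi$ invariant on $\SA_{X_j}$ under
conjugation by $L_j$. So if it is known for all indices above $j$, we can
remove the conjugations by $L_m,\dots,L_{j+1}$ one at a time and get
\begin{equation}\label{eq:peel}
\phi(M_jCM_j^{-1})=\phi(C),\qquad C\in\SA_{X_{j+1}}.
\end{equation}
For $j=m$ this equality is trivially true for all $C\in\SA$.

Now take $B\in\SA_{X_j}$ and a small real $t$, and replace $L_j$ by
$(1+tB)L_j/n(t)$, where $n(t)=\|(1+tB)L_j\|_m$. The function being maximized is
multiplied by
\[
\phi\left(|1+tM_jBM_j^{-1}|^2\right)\,|\det(1+tB)|^{2\eps}\,n(t)^{-2-2\eps N}.
\]
The derivative of this expression at $t=0$ must vanish. Using
$n'(0)=\re\Tr(L_j^mB)$ and \eqref{eq:peel}, we obtain the real part of
\eqref{eq:stat}. Replacing $B$ by $iB$ gives the imaginary part.

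\emph{Energy.} By the definition of $\phi$,
\[
\frac{\psi(L^*\derH(L))}{\psi(L^*L)}
=\sum_i\left(\phi(h_i)-\phi(Lh_iL^{-1})\right).
\]
Only those $i$ contribute for which $[i,i+r]$ meets $X$. For such an $i$, let
$j\geq1$ be the least index for which $[i,i+r]$ meets $X_j$. Then $h_i$
commutes with $L_1,\dots,L_{j-1}$, and $h_i\in\SA_{X_{j+1}}$ if $j<m$. By
\eqref{eq:peel},
\[
\phi(Lh_iL^{-1})=\phi(L_jh_iL_j^{-1}).
\]
If $[i,i+r]\subset X_j$, this equals $\phi(h_i)$ and the contribution is zero.
Otherwise $[i,i+r]$ straddles an end of $X_j$, which for each $j$ happens for
at most $2r$ values of $i$. By \eqref{eq:stat}, $L_j$ is a multiple of
$(\rho+\eps')^{1/m}$, where $\rho$ is the density matrix of $\phi$ on $X_j$ and
$\eps'>0$. So Lemma~\ref{lma:cut} applies, and the real part of the sum is at
most $m\cdot2r\cdot4q^{2r}J/m^2$.
\end{proof}

\begin{prop}\label{prop:bound}
Let $\psi$ satisfy \eqref{eq:gap}. Choose an integer
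$m\geq\max(2,\,16rq^{2r}J/\Delta)$ and put $D=q^{2mr}$. Then
$\lambda_X\geq1/(2D^3)$ for every finite interval $X$.
\end{prop}

\begin{proof}
If $X$ has at most $2mr$ sites, then $\lambda_X\geq1/D$. Otherwise write
$X=X_m$ as above, so that the Hilbert space of $X\setminus X_0$ has dimension
$D$.

For the maximizer in Lemma~\ref{lma:max} we have
$\re\psi(L^*\derH(L))\leq\frac\Delta2\psi(L^*L)$. The gap inequality
\eqref{eq:gap} and the bound \eqref{eq:holder} then give
\[
\psi(L^*L)\leq2|\psi(L)|^2=2|\Tr(\rho_XL)|^2\leq2\lambda_X^2 .
\]
Since $|\det L|\leq1$, maximality implies
$\psi(A^*A)|\det A|^{2\eps}\leq2\lambda_X^2$ for all $A\in\CK$ and all
$\eps>0$. Letting $\eps\to0$ for invertible $A$, and then using density, we
find
\begin{equation}\label{eq:all}
\psi(A^*A)\leq2\lambda_X^2,\qquad A\in\CK .
\end{equation}

Let $P\in\SA_{X_0}$ be the projection onto a top eigenvector of $\rho_{X_0}$.
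On $V^{\otimes X}$ it has trace $D$. Taking all factors equal to $D^{-1/m}P$
shows that $P/D\in\CK$, so \eqref{eq:all} yields
$\lambda_{X_0}\leq2D^2\lambda_X^2$.

On the other hand, a top eigenvector of $\rho_X$ reduces on $X_0$ to a density
matrix $\rho'$ of rank at most $D$, and $\rho_{X_0}\geq\lambda_X\rho'$. Thus
$\lambda_{X_0}\geq\lambda_X/D$. The two inequalities give
$\lambda_X\leq2D^3\lambda_X^2$.
\end{proof}

\section{Invariant gapped states have no anomaly}\label{sec:main}

\begin{lemma}\label{lma:swap}
Let $\psi$ be a pure state with $\inf_n\lambda_{[0,n]}>0$. Let $\gamma_-$ and
$\gamma_+$ be automorphisms of $\SA_{<0}$ and $\SA_{\geq0}$. If
$\gamma_-\gamma_+$ is implemented, then so is $\gamma_+$.
\end{lemma}

\begin{proof}
The representation $\pi_2=\pi\otimes\pi$ of $\SA\otimes\SA$ is irreducible. Let
$\sigma$ be the automorphism of $\SA\otimes\SA$ which exchanges the two copies
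of $\SA_{\geq0}$. Let $F_n$ be the image under $\pi_2$ of the unitary which
exchanges the two copies of $V^{\otimes[0,n]}$. Then
\[
\langle\Omega\otimes\Omega,F_n\,\Omega\otimes\Omega\rangle
=\Tr\rho_{[0,n]}^2\geq\lambda_{[0,n]}^2,
\]
so the sequence $F_n$ has a nonzero cluster point $F$ in the weak operator
topology. For a local $B$ we have $F_n\pi_2(B)=\pi_2(\sigma(B))F_n$ once $n$ is
large. Hence $F\pi_2(B)=\pi_2(\sigma(B))F$ for local $B$, and by continuity for
all $B$. By Schur's lemma we may rescale $F$ to a unitary implementing
$\sigma$.

Let $Q$ implement $\gamma_-\gamma_+$. Then $W=F(Q\otimes1)F^*$ implements
\[
\sigma\,(\gamma_-\gamma_+\otimes\Id)\,\sigma^{-1}=\gamma_-\otimes\gamma_+ ,
\]
in which $\gamma_-$ acts on the first copy of the chain and $\gamma_+$ on the
second. In particular $W(1\otimes\pi(A))=(1\otimes\pi(\gamma_+(A)))W$ for all
$A\in\SA$. So for any $\xi,\zeta\in\CH$ the operator
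\begin{equation}\label{eq:slice}
T_{\xi\zeta}=(\langle\xi|\otimes1)\,W\,(|\zeta\rangle\otimes1)
\end{equation}
satisfies $T_{\xi\zeta}\pi(A)=\pi(\gamma_+(A))T_{\xi\zeta}$. Since $W\neq0$,
one of these operators is nonzero, and Schur's lemma finishes the proof.
\end{proof}

\begin{theorem}[Kapustin--Sopenko {\cite[Theorem 2]{KS}}]\label{thm:main}
Let $\alpha$ be a homomorphism from a group $G$ to the locality-preserving
automorphisms of a spin chain. If a finite-range Hamiltonian has a gapped
ground state $\psi$ with $\psi\circ\alpha(g)=\psi$ for all $g\in G$, then the
anomaly index of $\alpha$ in $H^3(G,U(1))$ is zero.
\end{theorem}

\begin{proof}
The state $\psi$ is pure and invariant, and $\inf_n\lambda_{[0,n]}>0$ by
Proposition~\ref{prop:bound}. These are the only properties we need. If the
index is defined through $\alpha\otimes\tau^{-1}$, we replace $\alpha$ by this
action and $\psi$ by $\psi\otimes\psi_0$, where $\psi_0$ is the product state
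with the same unit vector $v_1\otimes\dots\otimes v_k$ at every site. As
$\psi_0$ is invariant under generalized translations and is pure on every
interval, all three properties persist.

Let $(\beta,\CV)$ be a half-chain restriction of $\alpha$. Each $\alpha(g)$
preserves $\psi$ and so is implemented. By \eqref{eq:cut}, $\gamma_-\gamma_+$
is implemented. By Lemma~\ref{lma:swap} so is $\gamma_+$, and therefore so is
$\beta(g)$, say by a unitary $S(g)$. The unitaries $\pi(\CV(g_1,g_2))$ and
$S(g_1)S(g_2)S(g_1g_2)^{-1}$ implement the same automorphism, whence
\begin{equation}\label{eq:kappa}
\pi(\CV(g_1,g_2))=\kappa(g_1,g_2)\,S(g_1)S(g_2)S(g_1g_2)^{-1}
\end{equation}
for a function $\kappa:G^2\to U(1)$. Apply $\pi$ to \eqref{eq:omega} and
substitute \eqref{eq:kappa}. All the operators $S$ cancel, leaving
\[
\omega(g_1,g_2,g_3)
=\frac{\kappa(g_1,g_2)\,\kappa(g_1g_2,g_3)}{\kappa(g_1,g_2g_3)\,\kappa(g_2,g_3)} .
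\]
Thus $\omega$ is the coboundary of $\kappa^{-1}$.
\end{proof}

\begin{remark}
The statement in \cite{KS} also assumes that the Hamiltonian is $G$-invariant.
Neither their proof nor ours uses this.
\end{remark}

\begin{remark}
Proposition~\ref{prop:bound} is an area law for the min-entropy
$-\log\lambda_X$. It is weaker than an area law for the von Neumann entropy,
but it is all that Lemma~\ref{lma:swap} requires.
\end{remark}

\appendix

\section{Lie group symmetries}\label{app:Lie}

For a smooth action $\alpha$ of a Lie group $G$ by almost local automorphisms,
Appendix~A of \cite{KS} defines an index in the differentiable cohomology
$H^3_{diff}(G,U(1))$ of \cite{Brylinski}, and its Theorem~3 is the analog of
Theorem~\ref{thm:main}. We show here that this result also follows from the
argument above. The only further ingredient is the theorem of Hochschild and
Mostow \cite{HM}: the inclusion of smooth group cochains $G^p\to\RR$ into
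continuous ones induces an isomorphism in cohomology.

\subsection{The index}

Choose a good simplicial cover of the manifolds $G^p$. Let $U_{p,l}$ be the
disjoint union of the $(l+1)$-fold intersections of charts of $G^p$; its
components are contractible. The group $H^\bullet_{diff}(G,U(1))$ is the total
cohomology of the double complex $C^\infty(U_{p,l},U(1))$. The total
differential is $d+(-1)^p\delta$, where $d$ is the group differential and
$\delta$ is the \v Cech differential.

Suppose the GNVW index vanishes; the general case is defined by stacking, as in
Section~\ref{sec:index}. For every $A\in\SA$ the map $g\mapsto\alpha(g)(A)$ is
norm-continuous. The index is built from a decomposition
$\alpha=\Ad_w\gamma_-\gamma_+$ over $U_{1,0}$ with $w$ norm-continuous, from
$\beta=\gamma_+$, and from smooth families of unitaries $\CV$ on $U_{2,0}$ and
$\CW$ on $U_{1,1}$ such that
\[
\beta_a(g_1)\beta_a(g_2)=\Ad_{\CV_a(g_1,g_2)}\beta_a(g_1g_2),\qquad
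\beta_a(g)=\Ad_{\CW_{ab}(g)}\beta_b(g).
\]
Here $a,b,c$ label charts, and the action of the face maps on the labels is
suppressed. The index is the class of the smooth cocycle
$(\omega,\upsilon,\eta)$ \cite[Appendix B.2]{KS}, where $\omega$ is given on
each chart by \eqref{eq:omega} and
\begin{align*}
\upsilon_{ab}(g_1,g_2)&=\CV_a(g_1,g_2)\,\CW_{ab}(g_1g_2)\,\CV_b(g_1,g_2)^{-1}\,
\beta_b(g_1)\bigl(\CW_{ab}(g_2)\bigr)^{-1}\,\CW_{ab}(g_1)^{-1},\\
\eta_{abc}(g)&=\CW_{ab}(g)\,\CW_{bc}(g)\,\CW_{ac}(g)^{-1}.
\end{align*}

\subsection{Vanishing of the index}

\begin{theorem}[{\cite[Theorem 3]{KS}}]
If a smooth action of a Lie group $G$ preserves a gapped ground state $\psi$ of
a finite-range Hamiltonian, then its index in $H^3_{diff}(G,U(1))$ is zero.
\end{theorem}

\begin{proof}
We reduce to zero GNVW index as in Theorem~\ref{thm:main}. The unitaries
$\pi(A)\Omega\mapsto\pi(\alpha(g)(A))\Omega$ depend strongly continuously on
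$g$. Multiplying them by $\pi(w)^*$ gives a strongly continuous family $Q$ on
$U_{1,0}$ which implements $\gamma_-\gamma_+$. The operator $F$ in
Lemma~\ref{lma:swap} depends only on $\psi$, so the families \eqref{eq:slice}
are strongly continuous too. On the open set where $T_{\xi\zeta}\Omega\neq0$,
the family $T_{\xi\zeta}/\|T_{\xi\zeta}\Omega\|$ is a strongly continuous
family of unitaries implementing $\beta$. These open sets cover $U_{1,0}$, and
on overlaps the families differ by continuous phases. The resulting circle
bundle is trivial because the charts are contractible. Hence $\beta$ is
implemented by a strongly continuous family $S$ on all of $U_{1,0}$.

Define $\kappa$ on $U_{2,0}$ by \eqref{eq:kappa}, and $\nu$ on $U_{1,1}$ by
$\pi(\CW_{ab})=\nu_{ab}S_aS_b^{-1}$. Both are continuous $U(1)$-valued
functions. On substitution the operators $S$ again cancel, and we get
\[
\omega=(d\kappa)^{-1},\qquad
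\upsilon=(\delta\kappa)^{-1}(d\nu)^{-1},\qquad
\eta=\delta\nu .
\]
So $(\omega,\upsilon,\eta)$ is the coboundary of the continuous cochain
$(\kappa^{-1},\nu^{-1})$.

It remains to recall why the smooth and the continuous double complexes have
the same cohomology (cf.\ \cite{WW}). With coefficients in $\ZZ$ they coincide.
With coefficients in $\RR$, partitions of unity reduce them to the complexes of
smooth and continuous group cochains, so the inclusion is an isomorphism in
cohomology by \cite{HM}. Since the components of $U_{p,l}$ are contractible,
the sequence $0\to\ZZ\to\RR\to U(1)\to0$ gives a short exact sequence of
complexes in both settings. By the five lemma the inclusion is an isomorphism
in cohomology with coefficients in $U(1)$ as well. Therefore
$(\omega,\upsilon,\eta)$ is also the coboundary of a smooth cochain.
\end{proof}

\end{document}
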